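\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Spinors and Decorated Super-Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Penner and Zeitlin on the decorated super-Teichm\"uller space of a punctured surface, including the global coordinates, their naturality, the super Ptolemy transformation and the invariant two-form. The vertices of each ideal triangle are lifted to spinors in $\R^{2|1}$ with positive cyclic brackets. The lifts of two adjacent triangles then agree at exactly one end of the common edge, which orients that edge. This observation yields the representation, its spin structure and the behavior of orientations under flips. The only calculation with $OSp(1|2)$ is the solution of two linear equations.
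\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $F=F_g^s$ is an oriented connected surface of genus $g$ with $s\geq1$ punctures and $2g-2+s>0$. Write $\pi_1$ for the deck group of the universal cover $\tilde F$, and $P$ for the $\pi_1$-set of lifts of punctures. A representation $\rho:\pi_1\to G=OSp(1|2)$ is {\it super Fuchsian} if its body $\bar\rho:\pi_1\to SL(2,\R)$ is {\it Fuchsian}, that is, projects to the holonomy of a complete hyperbolic structure of finite area on the oriented surface $F$. The {\it decorated super-Teichm\"uller space} of Penner and Zeitlin \cite{PZ} is
$$S\tilde T(F)=\{(\rho,\ell):\ \rho\ \text{is super Fuchsian},\ \ \ell:P\to\hat L_0^+\ \text{is $\rho$-equivariant}\}/G,$$
where $\hat L_0^+\subset\R^{2,1|2}$ is the special light cone, recalled in Section \ref{s:cone}. The mapping class group $MC(F)$ acts by precomposition.

Fix an ideal triangulation $\Delta$ of $F$. It has $6g-6+3s$ edges and $4g-4+2s$ triangles, and these correspond to the edges and vertices of the dual trivalent fatgraph spine $\tau$. An {\it orientation} $\omega$ is a choice of direction on every edge of $\Delta$, or equivalently of $\tau$; we pass from $\tau$ to $\Delta$ by a clockwise quarter turn. The {\it reflection} at a triangle reverses its three sides, so that an edge occurring twice among them is left alone. Let $\mathcal O(\Delta)$ be the set of orientations modulo reflections. Reversal of edges is a simply transitive action of the cochains $C^1(\tau;\Z_2)$, and the reflections generate the coboundaries. Thus $\mathcal O(\Delta)$ is an affine space over $H^1(\tau;\Z_2)=H^1(F;\Z_2)$.

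\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=latex]
\draw (-1.5,0)--(0,1.5)--(1.5,0)--(0,-1.5)--cycle;
\draw (1.5,0)--(-1.5,0); \draw[->,thick] (1.5,0)--(-0.7,0);
\node[left] at (-1.5,0){$A$}; \node[above] at (0,1.5){$B$};
\node[right] at (1.5,0){$C$}; \node[below] at (0,-1.5){$D$};
\node at (-.95,.95){$a$}; \node at (.95,.95){$b$};
\node at (.95,-.95){$c$}; \node at (-.95,-.95){$d$};
\node at (.5,.17){$e$}; \node at (0,.75){$\theta$}; \node at (0,-.75){$\sigma$};
\draw[->] (2.5,0)--(3.5,0);
\begin{scope}[xshift=6cm]
\draw (-1.5,0)--(0,1.5)--(1.5,0)--(0,-1.5)--cycle;
\draw (0,-1.5)--(0,1.5); \draw[->,thick] (0,-1.5)--(0,.7);
\node[left] at (-1.5,0){$A$}; \node[above] at (0,1.5){$B$};
\node[right] at (1.5,0){$C$}; \node[below] at (0,-1.5){$D$};
\node at (-.95,.95){$a$}; \node at (.95,.95){$b$};
\node at (.95,-.95){$c$}; \node at (-.95,-.95){$d$};
\node at (.2,-.55){$f$}; \node at (-.7,0){$\mu$}; \node at (.7,0){$\nu$};
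\end{scope}
\end{tikzpicture}
\caption{A flip. The edge $a$ is reversed, and every other old edge keeps its direction.}\label{flip}
\end{figure}

Suppose that an edge $e$ separates distinct triangles. There is exactly one way to label the surrounding quadrilateral $ABCD$ clockwise so that $e$ points from $C$ to $A$, as in Figure \ref{flip}. The {\it flip} replaces $e$ by the other diagonal $f$, directed from $D$ to $B$, and reverses the edge $a$. Sides of the quadrilateral are allowed to coincide in $F$.

We prove the two main theorems of \cite{PZ}. Let $\Omega(F)$ denote the set of spin structures on $F$, which Johnson \cite{johnson} identifies with the quadratic forms on $H_1(F;\Z_2)$.

\medskip
\noindent{\bf Theorem A.} {\it For each $\Delta$ there is an isomorphism $\mathcal O(\Delta)\to\Omega(F)$ of affine $H^1(F;\Z_2)$-spaces. These isomorphisms are natural for $MC(F)$, and orientations related by a flip determine the same spin structure. In particular, flips of orientations lift the action of $MC(F)$ on $\Omega(F)$ to the Ptolemy groupoid.}

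\medskip
\noindent{\bf Omnibus Theorem B.} {\it
\begin{enumerate}
\item[\rm(i)] The components of $S\tilde T(F)$ are indexed by $\mathcal O(\Delta)$. If $\omega$ represents the component $\mathcal C$, then the $\lambda$-lengths of the edges and the $\mu$-invariants of the triangles give a real-analytic homeomorphism
$$\mathcal C\to\R_+^{6g-6+3s|4g-4+2s}/\Z_2,$$
where $\Z_2$ negates all the odd coordinates at once.
\item[\rm(ii)] If $\varphi\in MC(F)$, then the coordinates of $\varphi\cdot x$ relative to $(\varphi(\Delta),\varphi(\omega))$ are those of $x$ relative to $(\Delta,\omega)$.
\item[\rm(iii)] Under the flip of Figure \ref{flip}, with Roman letters for $\lambda$-lengths, Greek letters for $\mu$-invariants and $Z=ac/bd$, the new coordinates are
\begin{equation}\label{ptolemy}
ef=(ac+bd)\Big(1+\frac{\sigma\theta\sqrt Z}{1+Z}\Big),\qquad
\nu=\frac{\sigma+\theta\sqrt Z}{\sqrt{1+Z}},\qquad
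\mu=\frac{\sigma\sqrt Z-\theta}{\sqrt{1+Z}},
\end{equation}
and all the others are unchanged.
\item[\rm(iv)] Flips preserve the even two-form
$$W_\Delta=\sum\Big(\dd\log a\wedge\dd\log b+\dd\log b\wedge\dd\log c+\dd\log c\wedge\dd\log a-(\dd\theta)^2\Big),$$
summed over the triangles, where $a,b,c$ are the $\lambda$-lengths of a triangle in clockwise order and $\theta$ is its $\mu$-invariant.
\end{enumerate}}
\medskip

The proof in \cite{PZ} classifies orbits in the light cone and builds $\ell$ on a bipartite spine by moving triangle after triangle into a standard position. It defines $\rho$ on the side pairings of a fundamental domain, corrects the signs of traces, and checks independence of these choices. Theorem A is obtained separately, from the dimer theory of \cite{CR} and a table of cases. Ip, Penner and Zeitlin \cite{IPZ} gave a simpler construction, as a special case of their $\mathcal N=2$ theory; see also \cite{IPZ2}. It dispenses with the bipartite spine, but retains the standard positions and the transformations between them, and it imports Theorem A. Shear coordinates were treated earlier by Bouschbacher \cite{bou}.

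None of these steps is needed here. A point of $\hat L_0^+$ is a spinor up to sign. Each triangle has two preferred lifts to spinors, and once a lift is chosen for every triangle, {\it the orientation is the record of where adjacent lifts disagree}. Changing a lift is a reflection. The families of lifts with prescribed coordinates form a single free $G$-orbit, so the representation comes with no choices and no corrections. One calculation in a quadrilateral gives both \eqref{ptolemy} and the flip of orientations.

The ingredients have precedents, and the closest is the work of Musiker, Ovenhouse and Zhang \cite{MOZ}. Their Section 7 describes the light cone by squaring vectors of $\R^{2|1}$ and expresses $\lambda$-lengths by the skew form. Their flat connection crosses an oriented edge by the identity near its tail and by the fermionic reflection near its head, which is our sign rule in matrix form. They take \cite{PZ} as given and state their main results for polygons. The formula \eqref{mu} for the odd invariant goes back to Aoki, D'Hoker--Phong and Manin \cite{manin}; see Michel and Duval \cite{MD} for this history. Its numerator is a case of Sergeev's super Pfaffian \cite{LZ}. For $SL(2)$, signed vectors at the punctures are the decorated twisted local systems of Fock and Goncharov \cite{FG}, and propagation along the dual tree is Penner's method \cite{penner}. We therefore claim no novelty for Sections \ref{s:cone} and \ref{s:pairs}, and Section \ref{s:form} is a shortened form of the computation in \cite{PZ}. The contribution is the derivation of both theorems from the sign rule. No result of super-Teichm\"uller theory is assumed; we use only the classical facts in the next section.

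\section*{Bosonic background}

A nonzero vector $(x,y)\in\R^2$, taken up to sign, determines the point $z=-x/y$ on the boundary of the upper half-plane $\mathcal U$ and the horocycle $\{\zeta\in\mathcal U:{\rm Im}\,\zeta=|x+y\zeta|^2\}$ centered there. We let $SL(2,\R)$ act on $\mathcal U$ so that these assignments are equivariant. Since $x_1y_2-y_1x_2=y_1y_2(z_2-z_1)$, three vectors have distinct centers in clockwise order exactly when
\begin{equation}\label{clock}
(x_1y_2-y_1x_2)(x_2y_3-y_2x_3)(x_3y_1-y_3x_1)>0 .
\end{equation}

Let $\tilde\Delta$ be the lift of $\Delta$ to $\tilde F$. Its vertex set is $P$, its dual graph is a tree, and $\pi_1$ acts freely on its edges and on its triangles. The following is the geometric content of the classical theory \cite{penner,pb}.

\medskip
\noindent{\bf Lemma C.} {\it Let $\bar\rho:\pi_1\to SL(2,\R)$ be a homomorphism and $\bar\ell:P\to(\R^2\setminus0)/\pm1$ an equivariant map. Then $\bar\rho$ is Fuchsian if and only if \eqref{clock} holds for the vertices of every triangle of $\tilde\Delta$, read clockwise.}
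\medskip

\pf If $\bar\rho$ is Fuchsian, identify $\tilde F$ with $\mathcal U$ and straighten the edges to geodesics. Each $p\in P$ is the only fixed point of its parabolic stabilizer, so it is the center of $\bar\ell(p)$, and \eqref{clock} follows.

Conversely, map each triangle onto the ideal triangle spanned by its three centers, equivariantly and compatibly along edges. By \eqref{clock}, adjacent triangles land on opposite sides of their common geodesic. This develops a hyperbolic structure of finite area on $F$ with holonomy $\pm\bar\rho$. A surface glued from finitely many ideal triangles is complete if and only if small horocycles close up around each puncture \cite[\S3.4]{thurston}. They do so here, since $\bar\ell$ provides an invariant horocycle at each $p$. \fin

A spin structure is a double cover of the unit tangent bundle which is nontrivial on the fibers. A Fuchsian $\bar\rho$ determines one, namely
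$$\bar\rho(\pi_1)\backslash SL(2,\R)\to\bar\rho(\pi_1)\backslash PSL(2,\R);$$
see \cite{natanzon}. This spin structure is locally constant in $\bar\rho$ and natural for $MC(F)$. Multiplying $\bar\rho$ by $\chi\in{\rm Hom}(\pi_1,\pm1)=H^1(F;\Z_2)$ translates it by $\chi$.

\section{Spinors, the special light cone and the $OSp(1|2)$-action}\label{s:cone}

We work over a finitely generated real Grassmann algebra $\Lambda=\Lambda_0\oplus\Lambda_1$. All constructions commute with homomorphisms of Grassmann algebras, and so define maps of superspaces. An even element is {\it positive} if its body is, and square roots are taken positive.

A {\it spinor} is a column $u=(x,y\,|\,\xi)$ in $V=\Lambda_0^2\times\Lambda_1$. Put
\begin{align*}
[u_1,u_2]&=x_1y_2-y_1x_2+\xi_1\xi_2,\\
\{u_1,u_2,u_3\}&=[u_2,u_3]\xi_1+[u_3,u_1]\xi_2+[u_1,u_2]\xi_3-\xi_1\xi_2\xi_3 .
\end{align*}
Both are $\Lambda_0$-multilinear and alternating. The group $G=OSp(1|2)$ consists of the even $(2|1)\times(2|1)$ matrices, acting on $V$ by ordinary multiplication, which preserve $[\ ,\ ]$ and whose lower right entry has body $1$. Here the bracket must be preserved identically, that is, also after generators are adjoined to $\Lambda$. The body of the upper left block lies in $SL(2,\R)$.

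Super Minkowski space $\R^{2,1|2}$ is the symmetric square of $\R^{2|1}$. Its pairing is
$$\langle X,X'\rangle=\tfrac12(X_1X_2'+X_1'X_2)-YY'+\phi\psi'+\phi'\psi\qquad\text{for } X=(X_1,X_2,Y,\phi,\psi),$$
and $G$ acts so that the squaring map
$$Q(u)=\sqrt2\,(x^2,y^2,xy,x\xi,y\xi)$$
is equivariant. Expanding gives $\langle Q(u_1),Q(u_2)\rangle=[u_1,u_2]^2$.

The {\it special light cone} $\hat L_0^+$ is the orbit of $(1,0,0,0,0)$. Let $V^\times$ be the set of spinors with nonzero body. Each of these has a partner with bracket $1$, so Lemma \ref{frame} below shows that $G$ is transitive on $V^\times$. Hence $\hat L_0^+=Q(V^\times)$. As one of $x,y$ is invertible, $Q(u)$ determines $u$ up to sign. Thus
$$\hat L_0^+=V^\times/\pm1,$$
and the {\it $\lambda$-length} $\sqrt{\langle Q(u_1),Q(u_2)\rangle}$ is whichever of $\pm[u_1,u_2]$ is positive.

\section{Orbits of pairs and balanced triples}\label{s:pairs}

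\begin{Lem}\label{frame}
If $\lambda=[u_1,u_2]$ is invertible, then exactly one $h\in G$ sends $(1,0\,|\,0)$ to $u_1$ and $(0,\lambda\,|\,0)$ to $u_2$. For every spinor $w$,
\begin{equation}\label{inv}
h^{-1}w=\Big(\frac{[w,u_2]}{\lambda},\ [u_1,w]\ \Big|\ \frac{\{u_1,u_2,w\}}{\lambda}\Big).
\end{equation}
\end{Lem}

\pf The first two columns of $h$ must be $u_1$ and $u_2/\lambda$. Write the third as $n=(\alpha,\beta\,|\,k)$, with $\alpha,\beta$ odd and $k$ even of body $1$. For odd $\eta$ and $w=(x,y\,|\,\xi)$ we have
$$[n\eta,w]=\eta N(w),\qquad\text{where } N(w)=\beta x-\alpha y+k\xi,$$
and $N(n\eta)=(k^2-2\alpha\beta)\eta$. So $h\in G$ if and only if
$$N(u_1)=N(u_2)=0\qquad\text{and}\qquad k^2-2\alpha\beta=1.$$
With $m=x_1y_2-y_1x_2=\lambda-\xi_1\xi_2$, Cramer's rule solves the two linear equations:
$$\alpha=\frac km(x_1\xi_2-x_2\xi_1),\qquad\beta=\frac km(y_1\xi_2-y_2\xi_1).$$
Then $\alpha\beta=k^2\xi_1\xi_2/m$, and the last equation has the unique solution $k=1+\xi_1\xi_2/m$. This proves existence and uniqueness.

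Since $\xi_1\xi_2$ annihilates $\xi_1$ and $\xi_2$, we may replace $k/m$ by $1/\lambda$ in $\alpha$ and $\beta$, and $m$ by $\lambda$ in $k$. Therefore
$$\lambda N(w)=(x_2y-y_2x)\xi_1+(xy_1-yx_1)\xi_2+\lambda\xi+\xi_1\xi_2\xi=\{u_1,u_2,w\}.$$
Finally, if $w=x'u_1+y'u_2/\lambda+n\xi'$, then $[w,u_2]=\lambda x'$, $[u_1,w]=y'$ and $N(w)=\xi'$. This is \eqref{inv}. \fin

\begin{Cor}\label{third}
Let $\lambda=[u_1,u_2]$ be invertible.
\begin{enumerate}
\item[\rm(a)] $G$ acts simply transitively on the pairs of spinors with bracket $\lambda$.
\item[\rm(b)] $\{h'u_1,h'u_2,h'w\}=\{u_1,u_2,w\}$ for all $h'\in G$.
\item[\rm(c)] The map $w\mapsto([u_2,w],[w,u_1],\{u_1,u_2,w\})$ is a bijection $V\to\Lambda_0^2\times\Lambda_1$.
\end{enumerate}
\end{Cor}

\pf Parts (a) and (c) restate the lemma. For (b), the element attached to $(h'u_1,h'u_2)$ is $h'h$; compare the last coordinates in \eqref{inv}. \fin

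Call $(u_1,u_2,u_3)$ {\it balanced} if $[u_1,u_2]$, $[u_2,u_3]$ and $[u_3,u_1]$ are all positive. These three brackets are its $\lambda$-lengths, and its {\it $\mu$-invariant} is
\begin{equation}\label{mu}
\theta=\frac{\{u_1,u_2,u_3\}}{\sqrt{[u_1,u_2][u_2,u_3][u_3,u_1]}} .
\end{equation}
It is invariant under $G$ and under cyclic permutations, and it changes sign when all three spinors do. By Corollary \ref{third}(c), a pair with positive bracket extends uniquely to a balanced triple whose other two $\lambda$-lengths and whose $\mu$-invariant are prescribed.

\begin{Lem}\label{two}
A triple in $\hat L_0^+$ has a balanced lift if and only if its body satisfies \eqref{clock}. It then has exactly two, and they are negatives of each other.
\end{Lem}

\pf The product of the three brackets does not depend on the lifts, and its body is the left side of \eqref{clock}. Suppose it is positive. Given the sign of $u_1$, exactly one choice of signs for $u_2,u_3$ makes the first two brackets positive, and the third is then positive too. \fin

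\section{Quadrilaterals and Ptolemy transformations}

\begin{Prop}\label{quad}
Let $A,B,C,D$ be spinors. Suppose that $(A,B,C)$ is balanced with $\lambda$-lengths $a,b,e$ and $\mu$-invariant $\theta$, and that $(-A,C,D)$ is balanced with $\lambda$-lengths $e,c,d$ and $\mu$-invariant $\sigma$. Then $(B,C,D)$ and $(-A,-B,D)$ are balanced, with $\lambda$-lengths $b,c,f$ and $a,f,d$ and with $\mu$-invariants $\nu$ and $\mu$ respectively, where $f,\nu,\mu$ are given by \eqref{ptolemy}.
\end{Prop}

\pf Apply \eqref{inv} to the pair $(C,A)$, noting that $\{C,A,B\}=\theta\sqrt{abe}$ and $\{C,A,D\}=\{-A,C,D\}=\sigma\sqrt{cde}$. We may thus assume
$$C=(1,0\,|\,0),\quad A=(0,e\,|\,0),\quad
B=\Big(-\frac ae,-b\ \Big|\ \theta\sqrt{\frac{ab}e}\Big),\quad
D=\Big(-\frac de,c\ \Big|\ \sigma\sqrt{\frac{cd}e}\Big).$$
Then $f=[D,B]$ satisfies
$$ef=ac+bd+\sqrt{abcd}\,\sigma\theta,$$
which is the first formula. In particular $f$ is positive, so both new triples are balanced with the stated $\lambda$-lengths. Since $\xi_A=\xi_C=0$,
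\begin{align*}
\{B,C,D\}&=b\,\xi_D+c\,\xi_B=\sqrt{bc/e}\,\big(\sigma\sqrt{bd}+\theta\sqrt{ac}\big),\\
\{-A,-B,D\}&=a\,\xi_D-d\,\xi_B=\sqrt{ad/e}\,\big(\sigma\sqrt{ac}-\theta\sqrt{bd}\big).
\end{align*}
Dividing by $\sqrt{bcf}$ and $\sqrt{adf}$ gives
$$\nu=\frac{\sigma\sqrt{bd}+\theta\sqrt{ac}}{\sqrt{ef}},\qquad
\mu=\frac{\sigma\sqrt{ac}-\theta\sqrt{bd}}{\sqrt{ef}}.$$
As $\sigma\theta$ annihilates both numerators, $ef$ may be replaced here by $ac+bd$. \fin

\section{Spinor fields and global coordinates}

A {\it spinor field} $u$ on $\tilde\Delta$ assigns a spinor $u_t(p)$ to each triangle $t$ and each vertex $p$ of $t$, subject to two conditions:
\begin{itemize}
\item each triple $u_t$, read clockwise, is balanced;
\item $u_t(p)=\pm u_{t'}(p)$ whenever $p$ is a vertex of both $t$ and $t'$.
\end{itemize}
Suppose that $t$ and $t'$ share an edge with endpoints $p,q$. Their clockwise orders traverse it in opposite directions, so $[u_t(p),u_t(q)]$ and $[u_{t'}(p),u_{t'}(q)]$ have opposite signs. Hence the two triples agree at one endpoint and are opposite at the other. We direct the edge by the rule
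\begin{equation}\label{rule}
p\to q\qquad\Longleftrightarrow\qquad u_{t'}(p)=u_t(p)\quad\text{and}\quad u_{t'}(q)=-u_t(q).
\end{equation}
The {\it data} of $u$ are this orientation, the $\lambda$-lengths of the edges and the $\mu$-invariants of the triangles. They are unchanged by $G$.

\begin{Lem}\label{tree}
Prescribe a direction and a positive even element on each edge of $\tilde\Delta$, and an odd element on each triangle. Then spinor fields with these data exist, and $G$ acts simply transitively on them.
\end{Lem}

\pf At two consecutive vertices of one triangle, place any pair of spinors with the prescribed bracket. It extends uniquely to a balanced triple with the prescribed data.

If $u_t$ is known and $t'$ is adjacent to $t$, then \eqref{rule} dictates two values of $u_{t'}$. In the clockwise order of $t'$ they have the prescribed bracket, because the order and one sign have both changed. So they too extend uniquely. The dual graph is a tree, so this process defines each $u_t$ exactly once and crosses every edge. The triangles at a vertex form a chain, so the second condition on a spinor field holds.

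The fields with the given data therefore correspond $G$-equivariantly to the initial pairs, and Corollary \ref{third}(a) applies. \fin

Let $(\rho,\ell)$ represent a point of $S\tilde T(F)$. A spinor field $u$ {\it lifts} $(\rho,\ell)$ if
\begin{equation}\label{lift}
\ell(p)=Q(u_t(p))\qquad\text{and}\qquad u_{\gamma t}(\gamma p)=\rho(\gamma)\,u_t(p)\quad\text{for all }\gamma\in\pi_1 .
\end{equation}
Its data are then $\pi_1$-invariant and descend to $\Delta$. By Lemmas C and \ref{two}, each triangle has exactly two balanced lifts. Since $\pi_1$ acts freely on triangles, we may choose one freely in each orbit and extend by \eqref{lift}. So lifts exist, and they are permuted simply transitively by the group $R$ of functions $\{\text{triangles of }\Delta\}\to\{\pm1\}$.

\begin{Prop}\label{bij}
Taking data is a bijection from the $G$-orbits of triples $(\rho,\ell,u)$, where $u$ lifts $(\rho,\ell)$, onto
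$$\mathcal D=\{\text{orientations of }\Delta\}\times\R_+^{6g-6+3s|4g-4+2s}.$$
\end{Prop}

\pf Pull an element of $\mathcal D$ back to $\tilde\Delta$, and let $u$ be a spinor field with these data. For $\gamma\in\pi_1$, the field $(t,p)\mapsto u_{\gamma t}(\gamma p)$ has the same data. By Lemma \ref{tree} it equals $\rho(\gamma)u$ for a unique $\rho(\gamma)\in G$, and uniqueness makes $\rho$ a homomorphism. The map $\ell(p)=Q(u_t(p))$ is well defined and equivariant. Lemmas \ref{two} and C show that $\rho$ is super Fuchsian. This proves surjectivity.

The data determine $u$ up to $G$, and \eqref{lift} forces $\rho$ and $\ell$ to be the ones just constructed. This proves injectivity. \fin

\noindent{\bf Proof of Theorem B(i).} The actions of $R$ and $G$ commute, so Proposition \ref{bij} gives
$$S\tilde T(F)=\mathcal D/R.$$
By \eqref{mu} and \eqref{rule}, changing the sign over one triangle negates its $\mu$-invariant and performs the reflection at that triangle. An element of $R$ fixes an orientation if and only if it takes equal values on the two sides of every edge, that is, if and only if it is constant. Hence $\mathcal D/R$ is a disjoint union of copies of $\R_+^{6g-6+3s|4g-4+2s}/\Z_2$, one for each class in $\mathcal O(\Delta)$, and a representative $\omega$ of the class fixes the identification.

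This bijection is real-analytic in both directions. Locally, a lift $u$ is obtained from $(\rho,\ell)$ by taking square roots of positive elements. Its orientation is locally constant, and its other data are analytic in $u$. Conversely, take $(1,0\,|\,0),(0,\lambda\,|\,0)$ as the initial pair in Lemma \ref{tree}. Then each $\ell(p)$ and each $\rho(\gamma)$ is computed from the data by finitely many uses of the formulas of Lemma \ref{frame}. Each copy is connected, so the copies are the components. \fin

\noindent{\bf Proof of Theorem B(ii).} Lift $\varphi$ to a homeomorphism $\tilde\varphi$ of $\tilde F$. It sends $(\rho,\ell)$ to the pair consisting of $\gamma\mapsto\rho(\tilde\varphi^{-1}\gamma\tilde\varphi)$ and $\ell\circ\tilde\varphi^{-1}$. Since $\tilde\varphi$ preserves clockwise order, $u'_{\tilde\varphi t}(\tilde\varphi p)=u_t(p)$ defines a spinor field on $\tilde\varphi(\tilde\Delta)$. This field lifts the new pair, and its data are those of $u$ carried over by $\varphi$. \fin

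\section{Spin structures and flips of oriented triangulations}

\noindent{\bf Proof of Theorem B(iii).} Let $u$ lift $(\rho,\ell)$ and induce $\omega$. The lifts to $\tilde F$ of the quadrilateral in Figure \ref{flip} have disjoint interiors and are freely permuted by $\pi_1$. In each of them, write $(A,B,C)$ for the spinors of the upper triangle. The diagonal points from $C$ to $A$, so by \eqref{rule} the lower triangle carries $(-A,C,D)$ for some spinor $D$. Make the replacement
$$(A,B,C),\ (-A,C,D)\qquad\rightsquigarrow\qquad(B,C,D),\ (-A,-B,D).$$
By Proposition \ref{quad}, the result is a spinor field on the flipped triangulation. It lifts the same pair $(\rho,\ell)$, and its coordinates are given by \eqref{ptolemy}.

It remains to read off the orientation. The two new triples agree at $D$ and are opposite at $B$, so $f$ points from $D$ to $B$. The spinors along the sides $b,c,d$ are unchanged, and both spinors along the side $a$ are negated. So the edge of $\Delta$ carrying the side $a$ is reversed, and no other edge is. This holds whether or not some sides coincide in $F$. \fin

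\noindent{\bf Proof of Theorem A.} The spin structure of $\bar\rho$ is constant on each component of $S\tilde T(F)$, so Theorem B(i) gives a map $\mathcal O(\Delta)\to\Omega(F)$. It is natural by B(ii). It is unchanged by flips, because the proof of B(iii) did not alter $\rho$.

An equivariant map of affine $H^1(F;\Z_2)$-spaces is bijective, so it suffices to prove equivariance. For this we may take $\Lambda=\R$, so that $G=SL(2,\R)$. Let $u$ lift $(\rho,\ell)$ and induce $\omega$, and let $S$ be a set of edges of $\Delta$, regarded as a cocycle on $\tau$ with class $\chi\in{\rm Hom}(\pi_1,\pm1)$. On the dual tree choose signs $\epsilon_t$ which change exactly across the lifts of the edges in $S$. Then $\epsilon_{\gamma t}=\chi(\gamma)\epsilon_t$. Therefore the field $\epsilon_tu_t$ lifts $(\chi\rho,\ell)$, and by \eqref{rule} it induces $\omega$ with the edges in $S$ reversed. So translating the class of $\omega$ by $\chi$ translates the spin structure by $\chi$. \fin

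The type of a puncture can also be read from \eqref{rule}. As we circle the puncture, its spinor changes sign once for each edge directed into it. The body of the monodromy thus has trace $+2$ (Ramond) when the number of incoming edges is even, and trace $-2$ (Neveu--Schwarz) when it is odd.

\section{The invariant 2-form}\label{s:form}

As in \cite{PZ}, $\dd$ is an odd derivation. Differentials of even functions are odd, differentials of odd functions are even, and signs follow the total parity. Write $\tilde x=\dd\log x$ and omit wedges. The form $W_\Delta$ does not see the sign of any $\mu$-invariant, so it is well defined on $\mathcal D/R=S\tilde T(F)$.

\medskip
\noindent{\bf Proof of Theorem B(iv).} Only the two triangles of Figure \ref{flip} matter. Put
$$U=\frac{\sigma\theta\sqrt Z}{1+Z},\qquad\text{so that}\qquad U^2=0\quad\text{and}\quad\frac{ef}{bd}=(1+Z)(1+U).$$
Since $\tilde Z=\tilde a+\tilde c-\tilde b-\tilde d$, the $\lambda$-length terms before and after the flip are
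\begin{align*}
E&=(\tilde a\tilde b+\tilde b\tilde e+\tilde e\tilde a)+(\tilde e\tilde c+\tilde c\tilde d+\tilde d\tilde e)=\tilde a\tilde b+\tilde c\tilde d+\tilde e\tilde Z,\\
E'&=(\tilde b\tilde c+\tilde c\tilde f+\tilde f\tilde b)+(\tilde a\tilde f+\tilde f\tilde d+\tilde d\tilde a)=\tilde b\tilde c+\tilde d\tilde a-\tilde f\tilde Z .
\end{align*}
Now $\tilde a\tilde b+\tilde c\tilde d-\tilde b\tilde c-\tilde d\tilde a=(\tilde a+\tilde c)(\tilde b+\tilde d)=-(\tilde b+\tilde d)\tilde Z$, and hence
\begin{equation}\label{even}
E-E'=\dd\log\Big(\frac{ef}{bd}\Big)\,\tilde Z=\dd U\,\tilde Z .
\end{equation}

For the odd terms write $\sqrt Z=\tan\kappa$, where the body of $\kappa$ lies in $(0,\pi/2)$. Then
$$\nu=\sigma\cos\kappa+\theta\sin\kappa,\qquad\mu=\sigma\sin\kappa-\theta\cos\kappa,\qquad U\tilde Z=2\sigma\theta\,\dd\kappa .$$
This change of odd variables is orthogonal, with $\partial_\kappa\nu=-\mu$, $\partial_\kappa\mu=\nu$ and $\nu\mu=-\sigma\theta$. Therefore
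$$\nu\,\dd\nu+\mu\,\dd\mu=\sigma\,\dd\sigma+\theta\,\dd\theta+2\nu\mu\,\dd\kappa=\sigma\,\dd\sigma+\theta\,\dd\theta-U\tilde Z .$$
Applying $\dd$ gives
\begin{equation}\label{odd}
(\dd\sigma)^2+(\dd\theta)^2-(\dd\nu)^2-(\dd\mu)^2=\dd U\,\tilde Z .
\end{equation}
By \eqref{even} and \eqref{odd}, $E-(\dd\sigma)^2-(\dd\theta)^2=E'-(\dd\nu)^2-(\dd\mu)^2$. \fin

Any two ideal triangulations are joined by flips \cite{pb}. It follows that $W_\Delta$ is independent of $\Delta$ and invariant under $MC(F)$, and that (ii) and (iii) together compute the action of every mapping class in coordinates.

\section*{Appendix. Comparison of conventions}

This appendix only matches our notation with the literature.

\medskip
\noindent{\it The group.} In \cite{PZ} the group acts on the right, and the matrix product carries extra signs. Ordinary transposition converts this to our left action with the ordinary product. Indeed, for $u_1=(a,b\,|\,\alpha)$ and $u_2=(c,d\,|\,\beta)$ with bracket $1$, Lemma \ref{frame} gives the third column $(a\beta-c\alpha,\ b\beta-d\alpha\,|\,1+\alpha\beta)$. This is the third row prescribed in \cite[Appendix I]{PZ}. The image of $(1,0,0,0,0)$ computed there is $(a^2,b^2,ab,a\alpha,b\alpha)=Q(u_1)/\sqrt2$, and the boundary coordinate $-Y/X_2$ used there is our $z$.

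\medskip
\noindent{\it The $\mu$-invariant.} For positive $r_1,r_2,r_3$, the triple
$$r_1(0,-1\,|\,0),\qquad r_2(1,1\,|\,\theta),\qquad r_3(-1,0\,|\,0)$$
is balanced, and \eqref{mu} gives it the invariant $\theta$. Its image under $Q$ consists of positive multiples of $(0,1,0,0,0)$, $(1,1,1,\theta,\theta)$ and $(1,0,0,0,0)$. This is the standard position by which the $\mu$-invariant is defined in \cite{PZ}.

\medskip
\noindent{\it The flip.} The evolution of orientations from \cite{PZ} is drawn in \cite{IPZ,MOZ} as follows: a diagonal $A\to C$ becomes $D\to B$, and $b$ is reversed. Our rule, after a half turn of Figure \ref{flip}, sends $A\to C$ to $B\to D$ and reverses $c$. The two results differ by the reflection at the triangle $BCD$, so the rules agree on $\mathcal O(\Delta)$. We chose the representative for which \eqref{ptolemy} holds with the signs printed in \cite{PZ}.

\end{document}
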